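\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
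\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Degenerate conformal blocks for the $W_N$ algebras: completeness and exceptional central charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the null-state equations and global Ward identities for fundamental degenerate fields of the $W_N$ algebra, for all $N$ and all values of the coupling $\beta>0$. For $N=3$ this is the system of Lafay, Le and Roussillon, who found a Kostka number of solutions at $c=2$. We prove that the solution space has exactly this dimension, with no growth assumption, when $\beta^2$ is irrational, when $\beta^2\geq1$, and when $\beta^2=\ell/p<1$ in lowest terms with $\ell=1$ or $\ell\geq N-1$. For $\beta^2=\ell/p<1$ with $2\leq\ell\leq N/2$ we construct additional solutions. The Kostka formula therefore holds for every $\beta$ if and only if $N\leq3$. At $c=N-1$ we give a basis in terms of Specht polynomials, and we prove the PDEs conjectured for Specht polynomials with any number of columns.
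\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
Correlation functions of degenerate fields in Conformal Field Theory (CFT) solve linear PDEs \cite{BPZ}, and the fusion rules predict how many solutions there are. For the simplest Virasoro fields the prediction is a Catalan number. Flores and Kleban \cite{FK} proved it for SLE parameter $\kappa\in(0,8)$ under a power law bound. Chen, Huang and Wu \cite{CHW} recently removed the bound and included $\kappa=8$.

Lafay, Le and Roussillon \cite{LLR} introduced the analogous system for the $W_3$ algebra, building on \cite{FL}, and related it to the triple dimer model. Their main theorem states that at central charge $c=2$ certain functions built from Specht polynomials are solutions. This bounds the dimension from below by a Kostka number. They conjectured that the bound is attained \cite[Conjecture 1]{LLR}. They also conjectured PDEs of order $N$ for Specht polynomials with $N$ columns \cite[Conjecture 2]{LLR}, the cases $N=2,3$ being proved in \cite{LPR,LLR}.

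\subsection*{Brief description of our results}
We extend the theorem of \cite{LLR} to every rank and every coupling $\beta>0$, and we ask when the lower bound is an equality. Both conjectures follow from the case $\beta=1$. The main difficulty lies at rational $\beta^2=\ell/p<1$, where other fusion channels have the same conformal weight as the vacuum. The answer there depends on the numerator $\ell$. The Kostka formula holds for $\ell=1$ and for $\ell\geq N-1$, and it is false for $2\leq\ell\leq N/2$. This failure is invisible for $N\le3$. The classification is complete for $N\leq4$. For $N\geq5$ the numerators $N/2<\ell\leq N-2$ remain undecided.

We first rewrite the PDEs as a Knizhnik--Zamolodchikov (KZ) system with linear constraints. For $N=2$ such a reduction is the method of \cite{CHW}. The link between KZ and null-state equations goes back to \cite{FGPP}, and the passage from KZ systems to scalar equations to \cite{Mat,Ch}. Related equations in higher rank appear in \cite{ES,Irr}. At rational $\beta^2$ we turn the constraints into a module over a rational Cherednik algebra, in the spirit of \cite{Su}, and we determine its composition factors. The additional solutions come from systems of smaller rank. We detect them through their monodromy, with the ladders of James \cite{Ja}.

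\subsection*{Organization of the paper}
Section \ref{sec:results} defines the system and states the theorems. Section \ref{sec:linear} carries out the reduction to linear algebra. Sections \ref{sec:rational}, \ref{sec:jump} and \ref{sec:specht} treat rational couplings, the additional solutions and the Specht polynomials. They rely on Section \ref{sec:linear} but not on each other. The Appendix compares our operators with those of \cite{LLR}.

\section{Formulation of the main results}\label{sec:results}

\subsection{Notations}
Fix $N\geq2$ and $\beta>0$, and set
\[
t=\beta^2,\qquad c=(N-1)\Big(1-N(N+1)\big(\beta-\beta^{-1}\big)^2\Big),\qquad h=\frac{N-1}{2}\Big(\frac{N+1}{N}\,t-1\Big).
\]
Let $\varsigma=(s_1,\dots,s_d)$ with $s_i\in\{1,N-1\}$, and assume that $N$ divides $n=\sum_is_i$. Put $q_i=1$ if $s_i=1$ and $q_i=-1$ otherwise. We write $i\sim j$ if $i\neq j$ and $q_i=q_j$, and $i\not\sim j$ if $q_i\neq q_j$. Functions are complex valued and defined on $\mathcal H_d=\{x_1<\dots<x_d\}\subset\mathbb R^d$. We abbreviate $x_{ij}=x_i-x_j$ and $\partial_i=\partial_{x_i}$.

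Let $\mathrm{RSYT}_\varsigma$ be the set of fillings of the rectangle with $N$ rows and $n/N$ columns in which $i$ appears $s_i$ times, rows increase strictly and columns increase weakly. Its cardinality $K_\varsigma$ is a Kostka number. By Pieri's rule, it is the dimension of the space of $\mathfrak{sl}_N$-invariants in
\[
\cV=\Lambda^{s_1}V\otimes\dots\otimes\Lambda^{s_d}V,\qquad V=\C^N.
\]

\subsection{Definitions}
Let $\cN=\prod_{i<j}(x_j-x_i)^{-tq_iq_j/N}$. Define differential operators $Y_{i,a}$ by
\begin{equation}\label{eq:Y}
Y_{i,0}=1,\qquad Y_{i,a+1}=\partial_iY_{i,a}-t\sum_{j\sim i}\frac{1}{x_{ij}}Y_{j,a}.
\end{equation}
They do not depend on $N$, and $Y_{i,a}$ involves only the variables $x_j$ with $q_j=q_i$. Set
\begin{gather*}
\cD_m=\cN\Big(Y_{m,N}+t\sum_{j\not\sim m}\frac1{x_{mj}}\sum_{a+b=N-1}(-1)^bY_{m,a}Y_{j,b}\Big)\cN^{-1},\qquad
\cM_b=\cN\Big(\sum_iq_i^{b+1}Y_{i,b}\Big)\cN^{-1},\\
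\cL_0=\sum_i(x_i\partial_i+h),\qquad \cL_1=\sum_i(x_i^2\partial_i+2hx_i).
\end{gather*}

\begin{definition}\label{def:S}
The space $\cS_\varsigma=\cS_\varsigma^{(N,\beta)}$ consists of the smooth functions $F$ on $\mathcal H_d$ such that
\begin{gather}
\cD_mF=0\qquad(1\leq m\leq d),\tag{$W_N$-BPZ}\label{BPZ}\\
\cL_0F=\cL_1F=0,\qquad\cM_bF=0\qquad(1\leq b\leq N-1).\tag{WI}\label{WI}
\end{gather}
\end{definition}

Since $\cM_1=\sum_i\partial_i$, the identities \eqref{WI} include M\"obius covariance. The $2b+1$ Ward identities of spin $b+1$ are the commutators of $\cM_b$ with $\cL_1$, iterated up to $2b$ times. They all follow from \eqref{WI}.

For $N=2$ we have $\cD_m=\partial_m^2-t\sum_{j\neq m}(x_{mj}^{-1}\partial_j+hx_{mj}^{-2})$, the usual operator with $\kappa=4/t$. For $N=3$ the system is the one of \cite{LLR}, as the Appendix shows. For $N\geq4$ we take Definition \ref{def:S} as the meaning of the $W_N$ equations, and we do not use vertex algebras. Lemma \ref{lem:KZ} shows that \eqref{BPZ} is the scalar form of the $\mathfrak{sl}_N$ KZ system twisted by a regular nilpotent element, as Drinfeld--Sokolov reduction prescribes.

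\begin{definition}
For $T\in\mathrm{RSYT}_\varsigma$, let
\[
\mathcal U_T=\prod_{i<j}(x_j-x_i)^{-s_is_j/N}\,\mathcal P_{T^t},\qquad
\mathcal P_{T^t}=\prod_{\text{rows $r$ of }T}\ \prod_{\substack{i<j\\ i,j\in r}}(x_j-x_i).
\]
Up to sign, $\mathcal P_{T^t}$ is the Specht polynomial of the transposed tableau.
\end{definition}

\subsection{Main results}

\subsubsection{Completeness}

\begin{theorem}\label{thm:dim}
For all $N$, $\beta$ and $\varsigma$, the equations \eqref{BPZ} have exactly $N^d$ linearly independent solutions. Every element of $\cS_\varsigma$ obeys the power law bound of \cite{LLR}, and $\dim\cS_\varsigma\geq K_\varsigma$. We have
\[
\dim\cS_\varsigma=K_\varsigma
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $\beta^2$ is irrational, or $\beta^2>(N-1)/N$. Here \eqref{BPZ} and $\cL_0F=0$ already imply \eqref{WI}.
\item[(b)] $\beta^2=\ell/p<1$ in lowest terms, with $\ell\geq N-1$.
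\item[(c)] $\beta^2=1/p$ for an integer $p\geq2$.
\end{enumerate}
\end{theorem}

\subsubsection{Exceptional couplings}

\begin{theorem}\label{thm:jump}
Let $\beta^2=\ell/p<1$ in lowest terms, with $2\leq\ell\leq N/2$. Then $\dim\cS_\varsigma>K_\varsigma$ for some explicit $\varsigma$.
\end{theorem}

The two theorems combine as follows.

\begin{corollary}
The equality $\dim\cS_\varsigma=K_\varsigma$ holds for all $\beta>0$ and all $\varsigma$ if and only if $N\leq3$. For $N=4$, it holds for all $\varsigma$ if and only if $\beta^2\notin\{\frac23,\frac25,\frac27,\dots\}$.
\end{corollary}

The only couplings not covered are $\beta^2=\ell/p<1$ with $N/2<\ell\leq N-2$. We expect equality there, but we have no proof. We also do not compute the exact dimension at the couplings of Theorem \ref{thm:jump}.

\subsubsection{The central charge $c=N-1$}

\begin{theorem}\label{thm:specht}
For $\beta=1$ and every $N$, the functions $\mathcal U_T$, $T\in\mathrm{RSYT}_\varsigma$, form a basis of $\cS_\varsigma$. Moreover, let $\mathcal P$ be the Specht polynomial of a numbering with $N$ columns, of any shape. Then for every $m$,
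\begin{equation}\label{eq:conj}
\sum_{I\not\ni m}\ \prod_{i\in I}\frac1{x_i-x_m}\sum_{|\alpha|=N-|I|}\ \prod_{i\in I\cup\{m\}}\partial_i^{\alpha_i}\,\mathcal P=0,
\end{equation}
where $I$ runs over sets of indices and $\alpha$ over $\mathbb Z_{\geq0}^{I\cup\{m\}}$.
\end{theorem}

For $N=3$ the first statement is the main theorem of \cite{LLR} together with its Conjecture 1. The second statement is its Conjecture 2.

\section{Reduction to linear algebra}\label{sec:linear}

\subsection{The twisted KZ system}
Equip $\g=\mathfrak{sl}_N$ with the trace form. Let $\rho=\operatorname{diag}(\frac{N-1}2,\dots,-\frac{N-1}2)$, and let $\g_m$ be the eigenspaces of $\ad\rho$. Let $f\in\g_{-1}$ be a regular nilpotent matrix. Its matrix powers $f_b$, $1\leq b\leq N-1$, span its centralizer $\mathfrak z$. Choose a basis $J^a\in\g_{m_a}$ with dual basis $J_a$.

We write $X^{(i)}$ for the action of $X$ on the $i$th factor of $\cV$. Without a superscript, the action is diagonal. Put $\Omega_{ij}=\sum_aJ^{a(i)}J_a^{(j)}$ and $C=\sum_aJ^aJ_a$. On the irreducible module $V_\lambda$, the element $C$ acts by $(\lambda,\lambda+2\rho)$.

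Take a basis $v_0,\dots,v_{N-1}$ of $V$ with $\rho v_a=(a-\frac{N-1}2)v_a$, $fv_a=v_{a-1}$ and $fv_0=0$. In $\Lambda^{N-1}V\cong V^*$, the vectors $(-1)^av^*_{N-1-a}$ satisfy the same relations. A vector $\Phi\in\cV$ thus has components $\Phi_{\mathbf a}$, with $\mathbf a\in\{0,\dots,N-1\}^d$. The operator $\tilde\Omega_{ij}=\Omega_{ij}+q_iq_j/N$ is the flip $\mathsf P_{ij}$ if $i\sim j$. If $i\not\sim j$, then, showing only the indices in positions $i$ and $j$,
\begin{equation}\label{eq:contraction}
(\tilde\Omega_{ij}\Phi)_{a_i,a_j}=-\delta_{a_i+a_j,N-1}\sum_{a+b=N-1}(-1)^{b+a_j}\Phi_{a,b}.
\end{equation}
The operators
\[
\nabla_i=\partial_i-f^{(i)}-t\sum_{j\neq i}\frac{\Omega_{ij}}{x_{ij}}
\]
commute, because the KZ connection is flat and $[f^{(i)}+f^{(j)},\Omega_{ij}]=0$. We call $\Phi:\mathcal H_d\to\cV$ \emph{flat} if all $\nabla_i\Phi$ vanish.

\begin{lemma}\label{lem:KZ}
The map $\Phi\mapsto F=\Phi_{\mathbf 0}$ is an isomorphism from flat functions onto solutions of \eqref{BPZ}. It satisfies $(f_b\Phi)_{\mathbf 0}=\cM_bF$.
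\end{lemma}

\begin{proof}
Let $\mathbf e_i$ be the unit vectors. In terms of $\Psi=\cN^{-1}\Phi$, flatness reads
\begin{equation}\label{eq:rec}
\Psi_{\mathbf a+\mathbf e_i}=\partial_i\Psi_{\mathbf a}-t\sum_{j\neq i}\frac{(\tilde\Omega_{ij}\Psi)_{\mathbf a}}{x_{ij}},
\end{equation}
where the left side is zero if $a_i=N-1$. Since $\tilde\Omega_{ij}$ preserves $|\mathbf a|$, the component $\Psi_{\mathbf 0}$ determines $\Psi$. The terms \eqref{eq:contraction} are absent when $|\mathbf a|<N-1$. Comparing with \eqref{eq:Y}, we get
\[
\Psi_{a\mathbf e_i}=Y_{i,a}\Psi_{\mathbf 0}\quad(a\leq N-1),\qquad
\Psi_{a\mathbf e_i+b\mathbf e_j}=Y_{i,a}Y_{j,b}\Psi_{\mathbf 0}\quad(i\not\sim j,\ a+b\leq N-1).
\]
Now \eqref{eq:rec} with $i=m$ and $\mathbf a=(N-1)\mathbf e_m$ is $\cD_mF=0$. The formula for $\cM_b$ follows from $f_b^{(i)}=q_i^{b+1}(f^{(i)})^b$.

This gives $N^d$ independent solutions. Conversely, $\cD_m$ is $\partial_m^N$ plus terms of total order less than $N$. For any solution $F$, the derivatives $\partial^{\mathbf a}F$ with all $a_i<N$ therefore satisfy a closed linear system of first order. So there are at most $N^d$ independent solutions.
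\end{proof}

\subsection{The Ward identities as matrices}
For an element $R$ of the enveloping algebra $U(\g)$, to be chosen, set
\begin{equation}\label{eq:AB}
\sA(x)=\sum_ix_if^{(i)}+\frac t2C+\rho,\qquad
\sB(x)=\sum_i\Big(x_i^2f^{(i)}+2x_i\rho^{(i)}+tx_i\sum_aJ^{a(i)}J_a\Big)+R.
\end{equation}

\begin{lemma}\label{lem:R}
There is $R\in\g U(\g)$ with $[\rho,R]=R$, polynomial in $t$ and independent of $\varsigma$, such that
\begin{equation}\label{eq:comm}
[\nabla_i,f_b]=[\nabla_i,\sA]=0,\qquad[\nabla_i,\sB]\in\sum_b\g^{(i)}f_b.
\end{equation}
For flat $\Phi$ we have $(\sA\Phi)_{\mathbf 0}=\cL_0\Phi_{\mathbf 0}$ and $(\sB\Phi)_{\mathbf 0}=\cL_1\Phi_{\mathbf 0}$.
\end{lemma}

\begin{proof}
Put $H_i=\frac t2C^{(i)}+\rho^{(i)}$. It acts by $h$ on the lowest vector of the $i$th factor. We have
\[
\sA+\sum_ix_i\nabla_i=\sum_i(x_i\partial_i+H_i),\qquad
\sB+\sum_ix_i^2\nabla_i=\sum_i(x_i^2\partial_i+2x_iH_i)+R.
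\]
This proves the last statement, since $[\rho,R]=R$ forces $(R\Phi)_{\mathbf 0}=0$. Clearly $[\nabla_i,f_b]=0$. Commuting $\nabla_i$ with the two identities above gives $[\nabla_i,\sA]=0$ and
\begin{align*}
[\nabla_i,\sB]&=2H_i+t\sum_{j\neq i}\big(\Omega_{ij}+2[\rho^{(i)},\Omega_{ij}]\big)-[f^{(i)},R]\\
&=t\sum_a(1+2m_a)J^{a(i)}J_a+X^{(i)}-[f^{(i)},R],
\end{align*}
where $X=2\rho-t\sum_am_a[J^a,J_a]\in\g_0$.

Define a bilinear form on $[f,\g]=\mathfrak z^\perp$ by
\[
r([f,Z],[f,Z'])=-t\big((1+2\ad\rho)[f,Z],Z'\big).
\]
For homogeneous arguments it vanishes unless $Z\in\g_m$ and $Z'\in\g_{1-m}$ for some $m$. It then equals $-t(2m-1)([f,Z],Z')$. Both factors change sign when $Z$ and $Z'$ are exchanged, so $r$ is well defined and symmetric. Extend it by zero on a graded complement, and view it as a symmetric tensor $r=\sum r^{ab}J_a\otimes J_b$ of degree one. Pairing with $Z'\otimes[f,Z]$ shows that
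\[
(\ad f\otimes1)r-t\sum_a(1+2m_a)J^a\otimes J_a\in\g\otimes\mathfrak z.
\]
For $R_2=\frac12\sum r^{ab}J_aJ_b$ we have $[f^{(i)},R_2]=\sum r^{ab}[f,J_a]^{(i)}J_b+X'^{(i)}$, where $X'=\frac12\sum r^{ab}[J_a,[f,J_b]]\in\g_0$. The map $\ad f:\g_1\to\g_0$ is bijective. Choose $R_1\in\g_1$ with $[f,R_1]=X-X'$, and take $R=R_1+R_2$.
\end{proof}

\begin{proposition}\label{prop:kernel}
For every $x\in\mathcal H_d$, evaluation of $\Phi$ at $x$ identifies $\cS_\varsigma$ with the common kernel in $\cV$ of $f_1,\dots,f_{N-1}$, $\sA(x)$ and $\sB(x)$.
\end{proposition}

\begin{proof}
Let $\Phi$ be flat. By \eqref{eq:comm}, so are $f_b\Phi$ and $\sA\Phi$. If all $f_b\Phi$ vanish, then $\sB\Phi$ is flat too. By Lemma \ref{lem:KZ}, a flat function vanishes at one point if and only if its component $\mathbf 0$ vanishes identically.
\end{proof}

\subsection{Proof of the general statements and of case (a) in Theorem \ref{thm:dim}}
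The number $N^d$ is given by Lemma \ref{lem:KZ}. On the solutions of \eqref{BPZ}, the operator $\cL_0$ acts as $\sA(x)$. The term $\sum_ix_if^{(i)}$ lowers the eigenvalue of $\rho$. So the eigenvalues of $\sA(x)$, with multiplicity, are
\begin{equation}\label{eq:eig}
\tfrac t2(\lambda,\lambda+2\rho)+(\mu,\rho),
\end{equation}
where $V_\lambda$ runs over the summands of $\cV$ and $\mu$ over the weights of $V_\lambda$. As $N\mid n$, these weights are integer vectors with sum zero, and $(\mu,\rho)\in\mathbb Z$.

Let $t$ be irrational. Then the only integer eigenvalue is $0$, with multiplicity $K_\varsigma$. Let $F$ lie in its generalized eigenspace. The function $\cM_bF$ solves \eqref{BPZ} and has generalized eigenvalue $-b$, so it vanishes. Then $\cL_1F$ solves \eqref{BPZ} and has generalized eigenvalue $1$, so it vanishes too. Finally $2\cL_0F=[\cM_1,\cL_1]F=0$. Thus $\cS_\varsigma$ is the generalized kernel of $\cL_0$, and it has dimension $K_\varsigma$.

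The matrices in Proposition \ref{prop:kernel} are polynomial in $t$. By semicontinuity, $\dim\cS_\varsigma\geq K_\varsigma$ for all $t$.

Let $t>(N-1)/N$. For dominant $\lambda\neq0$ we have $0<(\lambda,\rho)\leq\frac{N-1}2\sum_a|\lambda_a|\leq\frac{N-1}2|\lambda|^2$. Hence \eqref{eq:eig} is at least $\frac t2|\lambda|^2-(1-t)(\lambda,\rho)>0$. The generalized kernel of $\cL_0$ again has dimension $K_\varsigma$, so it equals $\cS_\varsigma$. This proves (a).

For the power law bound, translation invariance and homogeneity reduce us to $x_1=0$ and $x_d=1$. Join such a point $x$ to a fixed one by a segment. Each $x_j-x_i$ is monotone along it, so Gr\"onwall's inequality for the KZ system gives $\|\Phi(x)\|\leq C'\prod_{i<j}(x_j-x_i)^{-C'}$ for some constant $C'$. \qed

\section{Proof of Theorem \ref{thm:dim} at rational couplings}\label{sec:rational}

Let $t=\ell/p<1$ in lowest terms. We encode the constraints for $\nu=Nk$ fields of valence one in a single module, and we recover every $\varsigma$ from its fibres. The integer $k$ will be chosen large.

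\subsection{Rational Cherednik algebras}
We refer to \cite{EG,GGOR}. The algebra $H$ is generated by $\mathfrak S_\nu$, commuting elements $x_i$ and commuting elements $y_i$, which $\mathfrak S_\nu$ permutes, with
\[
[y_i,x_j]=-t\,(ij)\quad(i\neq j),\qquad[y_i,x_i]=1+t\sum_{j\neq i}(ij).
\]
Its category $\cO$ has standard modules $\Delta(\tau)=\C[x]\otimes S^\tau$ with simple heads $L(\tau)$, where $S^\tau$ is the Specht module of $\tau\vdash\nu$. It has an exact duality $X\mapsto X^\vee$ fixing the simple modules. It is semisimple for irrational $t$. We grade modules by the generalized eigenvalues of
\[
E=\sum_ix_iy_i+t\sum_{i<j}(ij)-\frac\nu2\big(N-1+t(k-N)\big).
\]
The graded $\mathfrak S_\nu$-character of $X$ determines its class $[X]$ in the Grothendieck group. We denote the symmetrizer by $e$, so that $eX$ is the space of invariants.

Let $\tau_0=(k^N)$. To a partition $\tau$ with at most $N$ rows we attach the weight $\lambda=\tau-\tau_0$. The element $\sum_{i<j}(ij)$ acts on $S^\tau$ by the sum of the contents. Together with \cite[Corollary 7.21.3]{St}, this shows that $e\Delta(\tau)$ has Hilbert series
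\begin{equation}\label{eq:hilb}
z^{h_\tau}\prod_{\square\in\tau}\big(1-z^{\operatorname{hook}(\square)}\big)^{-1},\qquad h_\tau=\tfrac t2(\lambda,\lambda+2\rho)-(\lambda,\rho).
\end{equation}
Note that $h_\tau$ depends only on $\lambda$.

We use four published results. The last is needed only in case (c).
\begin{enumerate}
\item[(F1)] The category $\cO$ is equivalent to the module category of the $q$-Schur algebra $S_q(\nu,\nu)$, with $q$ a primitive $p$th root of unity. The module $\Delta(\tau)$ goes to the Weyl module of the transposed partition. See \cite{Ro}, and \cite[Appendix]{Lo} for $t=1/2$. In particular, the composition factors of $\Delta(\tau)$ are labelled by partitions dominating $\tau$, and partitions in one block have the same $p$-core.
\item[(F2)] The invariant of lowest degree in $\Delta(\tau)$ has contravariant norm equal to a nonzero constant times
\begin{equation}\label{eq:dunkl}
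\prod_{\square\in\tau}\ \prod_{j=1}^{\operatorname{leg}(\square)}\big(j-t\operatorname{hook}(\square)\big)
\end{equation}
\cite{Du}. So if \eqref{eq:dunkl} is nonzero, then $L(\tau)$ has a nonzero invariant of degree $h_\tau$.
\item[(F3)] Let $x^*\in\C^\nu$ have stabilizer $W$. There is an exact functor $\operatorname{Res}$ from $\cO$ to the category $\cO$ of $W$. The fibre of $X$ at $x^*$ and the fibre of $\operatorname{Res}X$ at the origin are isomorphic $W$-modules \cite{BE}.
\item[(F4)] Consider finite-dimensional modules over quantum $GL_N$ in characteristic zero, at quantum characteristic $p$. There are enough injectives. The indecomposable ones are the tilting modules $T(\lambda)$ with $\lambda_a-\lambda_{a+1}\geq p-1$ for all $a$, and $T(2(p-1)\rho)$ is the injective hull of the trivial module \cite{An,Do,DD}. The Ringel dual of $S_q(N,\nu)$ is the quotient of $S_q(\nu,\nu)$ given by the partitions with at most $N$ columns \cite[Chapter 4]{Do}.
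\end{enumerate}
Let $\cO_N\subset\cO$ consist of the modules whose composition factors have at most $N$ rows.

\subsection{The module of constraints}
Let $\cT$ be the $H$-module induced from the $\C[y]\rtimes\mathfrak S_\nu$-module $\C[y]/(y_1^N,\dots,y_\nu^N)$. It is generated by the invariant vector $v=1$. Identifying $y^{\mathbf a}$ with the linear form $\Phi\mapsto\Phi_{\mathbf a}$, we have $\cT=\C[x]\otimes(V^{\otimes\nu})^*$ and
\[
y_i=\partial_i+f^{(i)\top}+t\sum_{j\neq i}\frac{\mathsf P_{ij}-(ij)}{x_{ij}}.
\]
Here $\top$ denotes the transpose, and $(ij)$ acts on both tensor factors. By Schur--Weyl duality, $\cT$ is filtered by the modules $\Delta(\tau)$ with at most $N$ rows, each occurring $\dim V_\lambda$ times. So $\cT\in\cO_N$.

If $X(x)$ is an $\mathfrak S_\nu$-equivariant polynomial matrix, then $[y_i,X^\top]=[\nabla_i,X]^\top$. By \eqref{eq:comm} for $\varsigma=(1^\nu)$, the subspace
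\[
\cW=\sum_bf_b^\top\cT+\sA^\top\cT+\sB^\top\cT
\]
is therefore a submodule. We set $M=\cT/\cW$. Applying the transposed matrices to $v$, we obtain the following relations in $M$, for a constant $\gamma$:
\begin{equation}\label{eq:relations}
y_i^Nv=0,\qquad\sum_iy_i^bv=0\ \ (b\geq1),\qquad Ev=0,\qquad\sum_i(x_i^2y_i+\gamma x_i)v=0.
\end{equation}
In particular, the grading of $M$ is given by $\deg v=0$, $\deg x_i=1$ and $\deg y_i=-1$.

\begin{lemma}\label{lem:M}
The following statements hold.
\begin{enumerate}
\item The class $[M]-[\Delta(\tau_0)]$ is a nonnegative combination of simple modules.
\item If $L(\tau)$ occurs in this combination and $h_\tau\leq k$, then \eqref{eq:dunkl} vanishes.
\item The degree zero part of $eM$ is $\C v$, and $M$ has a simple head.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard $\cT$ as a fixed graded $\mathfrak S_\nu$-module with finite-dimensional pieces, and let the coupling vary. At a transcendental value $t'$, the fibre of $M$ at $x=0$ is dual to the common kernel of $f_b$, $\sA(0)$ and $\sB(0)$. By \eqref{eq:eig}, this kernel is $(V^{\otimes\nu})^\g\cong S^{\tau_0}$. Semisimplicity gives $M\cong\Delta(\tau_0)$ at $t'$.

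Let $\cW'$ be the limit of $\cW$ as $t'\to t$, taken in a Grassmannian in each degree. It is a submodule containing $\cW$. So $\cT/\cW'$ is a quotient of $M$ with the graded character of $\Delta(\tau_0)$.

(2) Filter $eHe$ by the degree in $y$. The associated graded algebra is $\C[x,y]^{\mathfrak S_\nu}$, with its standard Poisson bracket \cite{EG}. It is generated by the power sums $\mathsf p_{a,b}=\sum_ix_i^ay_i^b$. We have $eM=eHe\,v$. The symbols of the elements annihilating $v$ form an ideal which is closed under the bracket. By \eqref{eq:relations}, this ideal contains $\mathsf p_{2,1}$, all $\mathsf p_{0,b}$ with $b\geq1$, and all $\mathsf p_{a,b}$ with $b\geq N$. Since
\[
\{\mathsf p_{a,b},\mathsf p_{2,1}\}=\pm(2b-a)\,\mathsf p_{a+1,b},
\]
it contains every $\mathsf p_{a,b}$ with $b\geq1$ and $a\leq2b$.

The remaining generators have $0\leq b<N$ and degree $a-b>b$. There are $\min(j,N)$ of them in each degree $j\geq1$. The Hilbert series of $eM$ is thus bounded coefficientwise by
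\[
\prod_{j\geq1}(1-z^j)^{-\min(j,N)}.
\]
For $j\leq k$, the rectangle $\tau_0$ has exactly $\min(j,N)$ hooks of length $j$. By \eqref{eq:hilb}, the bound agrees with the series of $e\Delta(\tau_0)$ up to degree $k$. So no simple module in the combination (1) has an invariant of degree at most $k$. Now apply (F2).

(3) The bound shows that $v$ spans the degree zero part of $eM$. As $v$ generates $M\neq0$, a proper submodule has no invariant of degree zero. The sum of all proper submodules is therefore proper.
\end{proof}

\subsection{Fibres}
Fix $\varsigma$ and let $k\geq n/N$. Split $\{1,\dots,\nu\}$ into $d$ blocks of sizes $s_1,\dots,s_d$ and $k-n/N$ blocks of size $N$. Take $x^*$ constant on each block, with real values increasing from block to block. For $X\in\cO$, let $\Gamma(X)$ be the multiplicity of the sign character of the stabilizer $W$ in the fibre of $X$ at $x^*$.

\begin{lemma}\label{lem:Gamma}
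The function $\Gamma$ is additive on short exact sequences. For $\tau$ with at most $N$ rows, $\Gamma(\Delta(\tau))$ is the multiplicity of $V_\lambda$ in $\cV$. Moreover, $\Gamma(M)=\dim\cS_\varsigma$.
\end{lemma}

\begin{proof}
In the category $\cO$ of $W$, the Euler element acts on the fibre at the origin, up to a constant, as $t$ times the sum of the reflections. Since $t>0$, the smallest possible eigenvalue occurs for the sign character only. The sign part of the fibre is thus isomorphic to the corresponding generalized eigenspace of the whole module. This eigenspace is an exact functor, and (F3) gives additivity.

The sign part of $V^{\otimes\nu}$ is $\cV$, because $\Lambda^NV$ is trivial. The fibre of $\Delta(\tau)$ is $S^\tau$, so the second claim is Schur--Weyl duality.

The fibre of $M$ is dual to the common kernel of $f_b$, $\sA(x^*)$ and $\sB(x^*)$ in $V^{\otimes\nu}$. In \eqref{eq:AB}, the individual factors enter only through sums $\sum_ix_i^aX^{(i)}$. So these matrices restrict on $\cV$ to the matrices for $\varsigma$, and Proposition \ref{prop:kernel} applies.
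\end{proof}

Since $\Gamma(\Delta(\tau_0))=K_\varsigma$, it suffices to prove $\Gamma(M)\leq\Gamma(\Delta(\tau_0))$ for one value of $k$.

\subsection{The case $\ell\geq N-1$}
Choose $k\geq h_\tau$ for the finitely many $\lambda$ with $V_\lambda\subset\cV$. Suppose that $L(\tau)$ occurs in $[M]-[\Delta(\tau_0)]$ and that $\Gamma(L(\tau))>0$. Then $\Gamma(\Delta(\tau))>0$, so $h_\tau\leq k$. By Lemma \ref{lem:M}(2), some box of $\tau$ has hook length $jp$, with $j\geq1$ and
\[
j\ell\leq\operatorname{leg}(\square)\leq N-1.
\]
This is impossible if $\ell\geq N$.

If $\ell=N-1$, the box lies in the first row and in a column of length $N$, and its hook length is $p$. Hence $\tau_1-\tau_N+N\leq p$, that is, $\lambda+\rho$ lies in the fundamental $p$-alcove. The module $M$ is indecomposable by Lemma \ref{lem:M}(3), so $\tau$ and $\tau_0$ have the same $p$-core. Thus $\lambda+\rho$ and $\rho$ lie in one orbit of the affine Weyl group. Both are in the fundamental alcove, so $\tau=\tau_0$.

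However, $\tau_0$ is the least partition with at most $N$ rows in the dominance order. So $L(\tau_0)$ occurs only once in $\cT$, and it cannot occur in $[M]-[\Delta(\tau_0)]$. This contradiction proves (b). \qed

\subsection{The case $\ell=1$}
Call $\tau$ \emph{steep} if $\tau_a-\tau_{a+1}\geq p-1$ for $1\le a<N$. Every box of a steep partition has $\operatorname{hook}(\square)>p\operatorname{leg}(\square)$, so \eqref{eq:dunkl} is nonzero. The partition $\sigma=\tau_0+2(p-1)\rho$ is steep, and $h_\sigma=0$.

By (F1) and (F4), Ringel duality gives a left exact functor from polynomial modules of degree $\nu$ over quantum $GL_N$ to $\cO_N$. It is fully faithful on modules with a good filtration. It sends the induced module of highest weight $\tau$ to $\Delta(\tau)$, and $T(\tau)$ to the projective cover $P(\tau)$ of $L(\tau)$ in $\cO_N$. It sends injective modules to tilting modules, which are self-dual.

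Take the first two terms of a minimal injective resolution of the trivial module, and tensor with $\det^k$. For large $k$ these modules are polynomial. Applying the functor and then the duality, we obtain an exact sequence
\begin{equation}\label{eq:pres}
P_1\longrightarrow P(\sigma)\longrightarrow\Delta(\tau_0)^\vee\longrightarrow0.
\end{equation}
Here $P_1$ is a sum of modules $P(\tau)$ with $\tau$ steep, whose weights $\lambda$ lie in a finite set independent of $k$. Choose $k\geq h_\tau$ for all of them. For these $\tau$ and for $\tau=\sigma$, Lemma \ref{lem:M}(2) gives
\[
[M:L(\tau)]=[\Delta(\tau_0):L(\tau)]=\dim\Hom(T(\tau),{\det}^k)=\dim\Hom({\det}^k,T(\tau))=\delta_{\tau,\sigma}.
\]
The last two equalities hold because $T(\tau)$ is self-dual and $T(\sigma)$ is the injective hull of $\det^k$.

By (F2), the factor $L(\sigma)$ has an invariant of degree zero. By Lemma \ref{lem:M}(3), it is the head of $M$. So there is a surjection $P(\sigma)\to M$. The composite $P_1\to P(\sigma)\to M$ lands in the radical of $M$. This radical has no composition factor in the head of $P_1$, so the composite vanishes. By \eqref{eq:pres}, $M$ is a quotient of $\Delta(\tau_0)^\vee$. Hence $\Gamma(M)\leq\Gamma(\Delta(\tau_0)^\vee)=K_\varsigma$. This proves (c) and completes the proof of Theorem \ref{thm:dim}. \qed

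\section{Proof of Theorem \ref{thm:jump}}\label{sec:jump}

In this section $\varsigma$ consists of $d_+$ entries $1$ followed by $d_-$ entries $N-1$, with $d_+-d_-=Nu$ and $u\geq1$. We write solutions as $F=\cN G$.

\subsection{Monodromy}
By Lemma \ref{lem:KZ}, solutions continue analytically along paths of distinct complex points. Start from $0<x_1<\dots<x_d$. For $m\leq d_+$, let $\Theta_m$ act by continuation of $G$ along $x_m\mapsto e^{\mathrm i\theta}x_m$, $0\leq\theta\leq2\pi$. These operators commute and preserve $\cS_\varsigma$. For a standard tableau $T$, let $c_m(T)$ be the content (column minus row) of the box containing $m$.

\begin{lemma}\label{lem:monodromy}
For every $t>0$, the space $\cS_\varsigma$ contains an invariant subspace of dimension $K_\varsigma$ whose joint eigenvalues are exactly the sequences $(e^{2\pi\mathrm itc_m(T)})_{m\leq d_+}$. Here $T$ runs over the standard tableaux whose shape is a highest weight of the $GL_N$-module $\det^u\otimes V^{\otimes d_-}$.
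\end{lemma}

These shapes have exactly $N$ rows. If $d_-=0$, the only one is the rectangle $(u^N)$.

\begin{proof}
Let $t$ be irrational. Then $\cS_\varsigma$ is the generalized kernel of $\sA(x)$, which tends to $\cV^\g$ as $x\to0$. Take the base point $x_m=\varepsilon^{d+1-m}$ and let $\varepsilon\to0$. Along the $m$th loop, \eqref{eq:rec} tends uniformly to
\[
x_m\partial_m\Psi=t\sum_{j<m}\mathsf P_{jm}\Psi.
\]
The joint spectrum of the monodromy does not depend on $\varepsilon$. It is therefore that of the operators $\exp(2\pi\mathrm it\sum_{j<m}\mathsf P_{jm})$ on $\cV^\g$. The sums are the Jucys--Murphy elements, whose eigenvalues are contents. The shapes that occur in $\cV^\g$ are the stated ones, by Schur--Weyl duality.

For general $t$, take a limit of these subspaces in the Grassmannian, along irrational values. The Ward matrices and the monodromy are continuous in $t$.
\end{proof}

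\subsection{Solutions from smaller ranks}
Let $t=\ell/p$ be as in Theorem \ref{thm:jump}. Write $N=g\ell+r$ with $g\geq2$ and $0\leq r<\ell$, and set
\[
u=p-\ell,\qquad N_+=\ell+r,\quad k_+=gu,\qquad N_-=r,\quad k_-=(g-1)u,\qquad d_\pm=N_\pm k_\pm.
\]
Then $d_+-d_-=Nu$ and $N_++N_-\leq N$.

Let $G_+(x_1,\dots,x_{d_+})$ correspond to a nonzero solution of the rank $N_+$ system for $(1^{d_+})$, with the same $t$. Let $G_-$ correspond in the same way to a nonzero solution of rank $N_-$ in the remaining variables. If $r=1$ we take $G_-=\prod_{d_+<i<j}(x_j-x_i)^t$, and if $r=0$ we take $G_-=1$.

\begin{lemma}\label{lem:product}
The function $F=\cN G_+G_-$ belongs to $\cS^{(N,\beta)}_\varsigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:Y}, we have $Y_{i,a}G_\pm=0$ whenever $q_i=\pm1$ and $a\geq N_\pm$. Since $N_++N_-\leq N$, every term of $\cD_m$ annihilates $F$. For each sign and every $b\geq1$, we have $\sum_{q_i=\pm1}Y_{i,b}G_\pm=0$. Hence $\cM_bF=0$.

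It remains to compare M\"obius weights. The equations $\cL_0F=\cL_1F=0$ say that $G$ satisfies the same equations with $h$ replaced at $x_i$ by $h_i$, where
\[
2h_i=1-(1-t)N-\frac{tq_i}N\sum_jq_j=1-(1-t)N-tq_iu.
\]
The same formula in rank $N_\pm$ shows that $G_\pm$ has twice its weight equal to $1-(1-t)N_\pm-tk_\pm$. As $t=\ell/p$ and $1-t=u/p$, the weights agree if $uN\pm\ell u=uN_\pm+\ell k_\pm$. Both identities follow from the definitions.
\end{proof}

\subsection{End of the proof}
For a box in row $i$ and column $j$, put $\operatorname{lad}(i,j)=(p-1)(i-1)+(j-1)$. This number is congruent to the content modulo $p$. Let $T$ be a standard tableau on the rectangle $(k_+^{N_+})$ whose boxes are filled in weakly increasing order of $\operatorname{lad}$.

By Lemma \ref{lem:monodromy} in rank $N_+$, we may choose $G_+$ to be a joint eigenvector with the eigenvalues of $T$. Then so is the solution $F$ of Lemma \ref{lem:product}. Suppose that $\dim\cS_\varsigma=K_\varsigma$. By Lemma \ref{lem:monodromy} in rank $N$, there is a standard tableau $T'$ with $N$ rows such that $c_m(T')\equiv c_m(T)\pmod p$ for all $m$.

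Let $l_m$ and $l'_m$ be the values of $\operatorname{lad}$ at the entry $m$ of $T$ and $T'$. We show by induction that $l'_m\leq l_m$. This is clear for $m=1$. For $m>1$, the entry $m$ of $T'$ has a left or upper neighbour $m'<m$. Their contents differ modulo $p$, so $l_{m'}\leq l_m-1$. Hence
\[
l'_m\leq l'_{m'}+p-1\leq l_m+p-2.
\]
Since $l'_m\equiv l_m\pmod p$, we get $l'_m\leq l_m$.

Apply this to the first box in row $N$ of $T'$. We find $(p-1)(N-N_+)\leq k_+-1$. On the other hand,
\[
(p-1)(N-N_+)=(p-1)(g-1)\ell\geq2u(g-1)\geq gu=k_+.
\]
This contradiction proves the theorem. \qed

\begin{example}
Let $N=4$ and $\beta^2=2/3$, so that $c=-7$. The construction gives $\varsigma=(1,1,1,1)$, with $K_\varsigma=1$, and $N_+=2$. The rank two solutions are the constant and Cardy's formula \cite{Ca}. Hence $\cS_\varsigma$ contains the two functions
\[
\prod_{i<j}(x_j-x_i)^{1/6},\qquad\prod_{i<j}(x_j-x_i)^{1/6}\int_0^{x_{21}x_{43}/(x_{31}x_{42})}\frac{dw}{\big(w(1-w)\big)^{2/3}}.
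\]
\end{example}

\section{Proof of Theorem \ref{thm:specht}}\label{sec:specht}

Let $t=1$. We write $:\ :$ for the ordering which places all derivatives on the right. For a set $I$ of indices, define formal power series in $w$ by
\[
\cE_I(\zeta)={:}\prod_{i\in I}\Big(1-\frac{wq_i}{(\zeta-x_i)(1-wq_i\partial_i)}\Big){:}\,,\qquad
\cE_{I,m}={:}\frac{\cE_{I\setminus\{m\}}(x_m)}{1-wq_m\partial_m}{:}\quad(m\in I).
\]
Partial fractions in $\zeta$ give
\begin{equation}\label{eq:pf}
\cE_I(\zeta)=1-w\sum_{m\in I}\frac{q_m\cE_{I,m}}{\zeta-x_m}.
\end{equation}
By the Leibniz rule, the constant term of the product $\cE_I(\zeta)$ at $\zeta=x_m$ is the composition $(1-wq_m\partial_m)\cE_{I,m}$. Comparing with \eqref{eq:pf}, we get
\begin{equation}\label{eq:Erec}
\cE_{I,m}=1+w\Big(q_m\partial_m\cE_{I,m}-\sum_{j\in I\setminus\{m\}}\frac{q_j}{x_{mj}}\cE_{I,j}\Big).
\end{equation}

If $I$ is the set of all indices of sign $q$, then \eqref{eq:Erec} and \eqref{eq:Y} show that $\cE_{I,m}=\sum_a(qw)^aY_{m,a}$. Now let $I=\{1,\dots,d\}$. Split the product according to signs, and apply \eqref{eq:pf} to the indices $j\not\sim m$. This shows that the coefficient of $(q_mw)^N$ in $\cE_{I,m}$ is $\cN^{-1}\cD_m\cN$. When all $q_i=1$, the product formula shows that this coefficient is also the operator in \eqref{eq:conj}.

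\begin{lemma}\label{lem:colour}
Let $\psi_I=\prod_{i<j,\ i,j\in I}(x_j-x_i)^{q_iq_j}$. For any decomposition $\{1,\dots,d\}=I_1\sqcup\dots\sqcup I_N$, the function $\cN\psi_{I_1}\cdots\psi_{I_N}$ satisfies \eqref{BPZ}. No divisibility condition on $n$ is needed.
\end{lemma}

\begin{proof}
For $m\in I$ we have $q_m\partial_m\psi_I=\sum_{j\in I\setminus\{m\}}q_jx_{mj}^{-1}\psi_I$. By \eqref{eq:Erec} and induction on the power of $w$, it follows that $\cE_{I,m}\psi_I=\psi_I$. Hence $\cE_I(\zeta)\psi_I$ has degree at most one in $w$.

The operators $\cE_{I_a}(\zeta)$ involve disjoint sets of variables, and their product is $\cE_{\{1,\dots,d\}}(\zeta)$. So $\cE_{\{1,\dots,d\}}(\zeta)\prod_a\psi_{I_a}$ has degree at most $N$ in $w$. By \eqref{eq:pf}, $\cE_{\{1,\dots,d\},m}\prod_a\psi_{I_a}$ has degree at most $N-1$.
\end{proof}

Taking all $q_i=1$, and the columns of a numbering as the sets $I_a$, proves \eqref{eq:conj}.

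Now let $T\in\mathrm{RSYT}_\varsigma$. Put $i$ in $I_a$ if $q_i=1$ and $i$ lies in row $a$, or if $q_i=-1$ and $i$ is missing from row $a$. Comparing the exponents of each $x_j-x_i$ gives $\mathcal U_T=\cN\prod_a\psi_{I_a}$. The rows have equal length, so the sums $\sum_{i\in I_a}q_i$ are all equal. It follows that $\mathcal U_T$ is homogeneous of degree $-d(N-1)/(2N)=-dh$. By Lemma \ref{lem:colour} and Theorem \ref{thm:dim}(a), we have $\mathcal U_T\in\cS_\varsigma$.

Since $\dim\cS_\varsigma=K_\varsigma$, it remains to prove linear independence. We argue as in \cite{LLR}, with the lexicographic order $x_d>\dots>x_1$. Let $\mu$ be the shape formed by the entries of $T$ smaller than $i$, and let $i\in I_a$. The exponent of $x_i$ in the leading monomial of $\mathcal P_{T^t}$ is $\mu_a$ if $q_i=1$, and $|\mu|-\mu_a$ if $q_i=-1$. Among the rows of length $\mu_a$, the row $a$ must be the first in the former case and the last in the latter. So the leading monomial determines $T$. \qed

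\appendix

\section{Comparison with the $W_3$ operators}

Let $N=3$, so that $h=4t/3-1$. We denote the operators of \cite{LLR} by $\cD^{(m)}$ and $\cM^{(1)},\dots,\cM^{(5)}$. The computations below serve only to identify the two systems.

\subsection{The null-state operators}
Fix $m$, and put $z_j=1/x_{mj}$ and $\epsilon_j=q_mq_j$. With sums over indices different from $m$,
\begin{equation}\label{eq:LLR}
\begin{split}
q_m\cD^{(m)}={}&\partial_m^3-t\sum_jz_j(\partial_m\partial_j+\epsilon_j\partial_j^2)+\sum_jz_j^2(A_j\partial_j+B_j\partial_m)\\
&+\frac{ht(3+t)}9\sum_j(3+\epsilon_j)z_j^3+\frac{2t^2}3\sum_{i\neq j}\epsilon_jz_j\Big(\frac{\partial_i}{x_{ji}}+\frac h{x_{ji}^2}\Big).
\end{split}
\end{equation}
Here $(A_j,B_j)=(t-\frac23t^2,\,t-2t^2)$ if $\epsilon_j=1$, and $(A_j,B_j)=(t^2,\,t-\frac23t^2)$ if $\epsilon_j=-1$.

Let $\gamma_{ij}=2t/3$ if $i\sim j$ and $\gamma_{ij}=t/3$ otherwise, and write $\tilde Y_{i,a}=\cN Y_{i,a}\cN^{-1}$. Then
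\begin{gather*}
\tilde Y_{i,1}=\partial_i-\sum_{j\neq i}\frac{\gamma_{ij}}{x_{ij}},\qquad
\tilde Y_{i,2}=\Big(\partial_i+\frac t3\sum_{j\neq i}\frac{q_iq_j}{x_{ij}}\Big)\tilde Y_{i,1}-t\sum_{j\sim i}\frac1{x_{ij}}\tilde Y_{j,1},\\
\cD_m=\Big(\partial_m+\sum_j(t-\gamma_{mj})z_j\Big)\tilde Y_{m,2}-t\sum_j\epsilon_jz_j\tilde Y_{j,2}-t\sum_{j\not\sim m}z_j\tilde Y_{m,1}\tilde Y_{j,1}.
\end{gather*}
Expanding with the identity $(z_i-z_j)/x_{ij}=z_iz_j$ yields the terms of positive order in \eqref{eq:LLR}.

The terms of order zero then agree, because both operators annihilate $F_0=\prod_{i<j}(x_j-x_i)^{\gamma_{ij}}$. For $\cD_m$ this follows from $\tilde Y_{i,1}F_0=0$. For \eqref{eq:LLR}, the quotient $\cD^{(m)}F_0/F_0$ is a rational function of $x_m$ which vanishes at infinity. Substituting $\partial_iF_0=\sum_j\gamma_{ij}x_{ij}^{-1}F_0$, one finds that the coefficients of $z_j^3$, $z_j^2$ and $z_j$ in its expansion at $x_m=x_j$ vanish, for both values of $\epsilon_j$. Hence $\cD_m=q_m\cD^{(m)}$.

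\subsection{The Ward identities}
In $\cM_2=\sum_iq_i\tilde Y_{i,2}$, the sums over three distinct indices cancel. What remains is
\[
\cM_2=\sum_iq_i\Big(\partial_i^2-\frac{2t}3\sum_{j\neq i}\Big(\frac{\partial_j}{x_{ij}}+\frac h{x_{ij}^2}\Big)\Big)=\cM^{(1)}.
\]
Let $Q_i$ denote the inner sum over $j$. Then $[Q_i,\cL_1]=4x_iQ_i+3\partial_i-3\cM_1$, which gives
\[
[\cM^{(m)},\cL_1]=(5-m)\,\cM^{(m+1)}+2t\Big(\sum_iq_ix_i^{m-1}\Big)\cM_1,\qquad1\leq m\leq4.
\]
So \eqref{WI} is equivalent to the eight Ward identities of \cite{LLR}. As the power law bound is automatic, $\cS_\varsigma^{(3,\beta)}$ is the complexification of the solution space defined there.

\end{document}
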